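\documentclass{amsart}
\usepackage[left=30mm, right=30mm, bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Counting points on smooth covers]{Counting points on smooth covers:\\ beyond Serre's exponent}
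\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F(Y,X_1,\ldots,X_n)$ be an integral polynomial, monic of degree $D\geq 2$ in $Y$, that defines a nonsingular hypersurface in $\PP(e,1,\ldots,1)$. We count the integral $\x\in[-B,B]^n$ for which $F(Y,\x)$ has an integer root. A question of Serre asks for an upper bound with exponent $n-1$, and Bonolis and Pierce obtained the exponent $n-1+\frac1{n+1}$ when $F$ is a polynomial in $Y^m$ with $m\geq2$. We prove the bound $O(B^{n-K})$ for every positive integer $K\leq\min\{e(D-1),n/2\}$, as soon as either $n$ or $D$ is at least $(K+3)4^{K+1}$. Neither restriction on $K$ can be relaxed. For large $n$ we use a polynomial sieve with several sieving sets. For large $D$ we use the determinant method, together with a bound for the dimension of the locus swept out by subvarieties of low degree.
\end{abstract}

\maketitle

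\section{Introduction}

Let $n\geq3$, $D\geq2$ and $e\geq1$ be integers, and let
\begin{equation}\label{F_dfn}
F(Y,\X)=Y^D+Y^{D-1}f_1(\X)+\cdots+f_D(\X),
\end{equation}
where each $f_i\in\Z[X_1,\ldots,X_n]$ is zero or a form of degree $ei$. We call $F$ \emph{nonsingular} if the hypersurface $\Xcal=V(F)\subset\PP(e,1,\ldots,1)$ is nonsingular over $\C$, that is, if the gradient of $F$ vanishes only at the origin. The object of this paper is the counting function
\[
N(F,B)=|\{\x\in[-B,B]^n\cap\Z^n: F(y,\x)=0\text{ for some }y\in\Z\}|,\qquad B\geq2.
\]
When $F$ is nonsingular and is a polynomial in $Y^m$ for some $m\geq2$, Bonolis and Pierce \cite{BP24} proved that
\begin{equation}\label{BP_bound}
N(F,B)\ll_F B^{n-1+\frac1{n+1}}(\log B)^{\frac n{n+1}}.
\end{equation}
This saves slightly less than one power of $B$ over the trivial bound. Our main result saves any prescribed number of powers.

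\begin{thm}\label{thm_main}
Let $F$ as in \eqref{F_dfn} be nonsingular, and let $K$ be an integer with
\[
1\leq K\leq\kappa:=\min\{e(D-1),\lfloor n/2\rfloor\}.
\]
If $\max\{n,D\}\geq(K+3)4^{K+1}$, then
\[
N(F,B)\ll_F B^{n-K}.
\]
\end{thm}

For each $K$ the hypothesis on $\max\{n,D\}$ excludes only finitely many pairs $(n,D)$, and these do not depend on $e$. For example, if $n\geq4$, $\max\{n,D\}\geq320$ and $F$ is not a quadratic form, then $N(F,B)\ll_F B^{n-2}$. In general the saving in the exponent is at least $\min\{\kappa,(\frac12-o(1))\log_2\max\{n,D\}\}$. We do not need $F$ to be a polynomial in $Y^m$.

Both terms in the definition of $\kappa$ are necessary. The polynomial $Y^D+\sum_i(-1)^iX_i^{De}$ has an integer root in $Y$ whenever $x_{2i-1}=x_{2i}$ for all $i\leq n/2$, so it has $N(F,B)\gg B^{n-\lfloor n/2\rfloor}$. If $n$ is large in terms of $De$, the asymptotic formula in Waring's problem shows that $Y^D-\sum_iX_i^{De}$ has $N(F,B)\gg B^{n-e(D-1)}$. The bound that one would most like to have is therefore
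\begin{equation}\label{optimal}
N(F,B)\ll_{F,\ep}B^{n-\kappa+\ep}
\end{equation}
for every nonsingular $F$. Theorem \ref{thm_main} proves \eqref{optimal}, with $\ep=0$, whenever $\max\{n,D\}\geq(\kappa+3)4^{\kappa+1}$. We do not prove \eqref{optimal} in general. Its case $e=1$, $n=2D-1$ contains Hooley's Hypothesis $K^*$ on sums of $D$-th powers.

We deduce Theorem \ref{thm_main} from two results, one for large $n$ and one for large $D$. The first requires no homogeneity. Like the corrected form of \eqref{BP_bound}, it is polylogarithmic in the largest absolute value $\|F\|$ of a coefficient of $F$.

\begin{thm}\label{thm_sieve}
Let $F=Y^D+Y^{D-1}f_1+\cdots+f_D$ with $D\geq2$ and arbitrary $f_i\in\Z[X_1,\ldots,X_n]$. Suppose that $f_D$ has degree $d$ and nonsingular leading form, and that $\deg f_i<d$ for $i<D$. If $K\geq1$ is an integer with $d\geq2K+2$ and $n\geq(K+2)4^{K+1}$, then
\[
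N(F,B)\ll_{n,d,D}(\log(\|F\|+2))^{3K}B^{n-K}.
\]
\end{thm}

\begin{thm}\label{thm_degree}
Let $F$ as in \eqref{F_dfn} be nonsingular, and put $D_*=D-(n-2)/e$.
\begin{enumerate}[(i)]
\item If $K$ is an integer with $1\leq K\leq n/2$ and $D_*\geq4^{K+1}$, then $N(F,B)\ll_FB^{n-K}$. In particular, $N(F,B)\ll_FB^{\lceil n/2\rceil}$ whenever $D\geq2^{n+2}+n$.
\item If $n$ is odd and $D_*\geq2^{n+1}$, then there are $c_F\geq0$ and $\eta>0$ such that
\[
N(F,B)=c_FB^{(n+1)/2}+O_F(B^{(n+1)/2-\eta}).
\]
Here $c_F>0$ if and only if there is a form $g\in\Q[\X]$ of degree $e$ such that $F(g(\X),\X)$ vanishes on a subspace of $\Q^n$ of dimension $(n+1)/2$.
\end{enumerate}
\end{thm}

\subsection{Context of Theorem \ref{thm_main} within work on thin sets}

The projection $\pi:\Xcal\to\PP^{n-1}$ is finite of degree $D$, so $\pi(\Xcal(\Q))$ is a thin set of type II. More generally, let $Z$ be an integral variety and let $\varphi:Z\to\PP^z$ be a finite surjective morphism over $\Q$ of degree at least $2$. The theorem of Cohen and Serre \cite[Ch.~13]{Ser97} states that
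\begin{equation}\label{CohenSerre}
|\{x\in\varphi(Z(\Q)):H(x)\leq B\}|\ll_\varphi B^{z+1/2}\log B.
\end{equation}
Serre asked whether the exponent can be lowered to $z$. After work of Broberg \cite{Bro03} for $z\leq2$, Buggenhout, Cluckers, Salberger, Santens and Vermeulen \cite[Thm.~1.1]{BCSSV} answered this in degree at least $4$. In particular they proved that
\begin{equation}\label{BCSSV}
|\{x\in\varphi(Z(\Q)):H(x)\leq B\}|\ll_\varphi B^{z}\qquad\text{if }\deg\varphi\geq5.
\end{equation}
This gives the case $K=1$, $D\geq5$ of Theorem \ref{thm_main}, and the interest of our theorem lies in $K\geq2$. A survey of the subject is given in \cite{BPW26}.

Among sieve results, \eqref{BP_bound} builds on work of Munshi \cite{Mun09}, Browning \cite{Bro15} and Bonolis \cite{Bon21}. The same exponent has since been obtained for large classes of singular $F$ in \cite{BPW25,BSW26}. For cyclic covers $y^D=f(\x)$ with $\deg f\geq3$ and $n\geq10$, Heath-Brown and Pierce \cite{HBP12} reached the exponent $n-\frac{3n}{2n+10}$. This passes Serre's exponent, but the saving stays below $3/2$.

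The circle method gives more when $n$ is exponentially large in the degree $d=De$. For $n>(d-1)2^d$, the bound $O(B^{n-e(D-1)})$ follows from the method of Birch \cite{Bir62}; we recall this in \S\ref{sec_Birch} and use it when $d\leq2K+1$. Diao and Wurzinger \cite{DW26} have recently obtained an asymptotic formula for $g(y)=f(\x)$ with about $2^{d+1}$ variables. In Theorem \ref{thm_sieve}, by contrast, the number of variables depends only on the saving, and the variables $Y,\X$ need not be separated.

\subsection{Context of Theorem \ref{thm_main} within work on hypersurfaces}

If $e=1$, then $\Xcal$ is a nonsingular hypersurface of degree $D$ in $\PP^n$, and more was known. The bound $O(B^{n-2+\ep})$ is due to Marmon \cite{Mar10} for $n\geq28$, $D\geq4$, and to Verzobio \cite{Ver25} for $n\geq4$, $D\geq50$. Marmon \cite{Mar16} obtained larger savings for large $n$ by iterating Heath-Brown's $q$-analogue of van der Corput's method \cite{HB94}. That approach counts solutions of $F\equiv0$ modulo an integer $q$. For a cover it is useful only when $q$ exceeds the range $B^e$ of $y$, so the number of differencing steps would grow with $e$.

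For hypersurfaces of very large degree, Salberger and Wooley \cite{SW10} showed by an iterated determinant method that the points away from linear subspaces are few. They need $D$ to be at least of the order of $n^n$. Theorem \ref{thm_degree} treats all weights $e$, and even for $e=1$ it lowers this threshold to $O(2^n)$. Unlike several of these earlier bounds, Theorem \ref{thm_degree} is not uniform in $F$.

\subsection{Overview of the method}

For a prime $p\equiv1\pmod D$ and $t\in\F_p$, put $\nu_p(\x,t)=|\{y\in\F_p:F(y,\x)=t\}|$. With $\phi(\nu)=(\nu-1)(D-\nu)$, our sieve weight is
\begin{equation}\label{psi_dfn}
\psi_p(\x)=\phi(\nu_p(\x,0))-\frac1p\sum_{t\in\F_p}\phi(\nu_p(\x,t)).
\end{equation}
The quadratic $\phi$ comes from Browning's sieve \cite{Bro15}, where it is shifted by a constant. We shift it by an average that depends on $\x$. This leaves only exponentials whose phases have the same leading form as $f_D$, up to a nonzero scalar.

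\begin{lemma}[Sieve lemma]\label{lemma_sieve}
Let $F$ be as in Theorem \ref{thm_sieve}. For $0\leq j\leq K$, let $\Pcal_j$ be a set of $P_j\geq2$ primes congruent to $1$ modulo $D$. Put
\[
\Sigma_j=\max\Big|\sum_{\x\in[-B,B]^n}\ \prod_{i=0}^j\psi_{p_i}(\x)\psi_{p_i'}(\x)\Big|,
\]
where the maximum is over all $p_i,p_i'\in\Pcal_i$ $(0\leq i\leq j)$ with $p_j\neq p_j'$. Then
\[
N(F,B)\ll_{n,D,K}\frac{B^n}{P_0\cdots P_K}+\sum_{j=0}^K\Sigma_j.
\]
\end{lemma}

To estimate $\Sigma_j$ we remove every prime except $p_j$ by differencing, and then apply Deligne's bound. This takes at most $2K$ steps, whatever the values of $D$ and $e$. It extends the strategy of \cite{HBP12}, where there are two sieving sets and one step.

The proof of Theorem \ref{thm_degree} has two main ingredients. The determinant method places the points of one residue class on a divisor. If it is repeated on that divisor with a new modulus, the number of classes is multiplied at each step, and this is the source of the threshold $n^n$. Proposition \ref{prop_cover} shows that after the first step, each further drop in dimension costs only $B^\ep$, until subvarieties of low degree are reached. Its proof combines Ramsey's theorem with Salberger's idea \cite[\S3]{Sal23} of comparing the varieties attached to moduli that differ in one prime.

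The second ingredient, Proposition \ref{prop_sweep}, is geometric. It shows that the $k$-dimensional subvarieties of low degree sweep out a locus of codimension at least $k$ in $\Xcal$. Thus a subvariety that can hold many points can only occur in few residue classes.

\subsection{Notation}

We write $e_p(t)=\exp(2\pi it/p)$ and $|\x|=\max_i|x_i|$. For real $t$, $\|t\|$ is the distance to the nearest integer. Sums over $\x$ and $\h$ run over integer vectors, and $H$ is the usual height on projective space. From now on, varieties are closed and geometrically irreducible. The degree of a closed set is the sum of the degrees of its components. By the \emph{trivial bound} we mean the fact that, over any field, a closed subset of $\A^n$ of dimension $k$ and degree $\Delta$ contains at most $\Delta U^k$ points of a grid $S_1\times\cdots\times S_n$ with all $|S_i|\leq U$.

\section{Reduction to a nonsingular constant term}

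The weighted monomials of degree $e$ define an embedding
\[
\iota:\Xcal\to\PP^M,\qquad[y:\x]\mapsto[y:(\x^\alpha)_{|\alpha|=e}].
\]

\begin{lemma}\label{lemma_shift}
In proving Theorems \ref{thm_main} and \ref{thm_degree}, we may assume that $f_D(\X)$ and $F(X_0^e,\X)$ are nonsingular forms of degree $De$.
\end{lemma}

\begin{proof}
Let $g$ be a form of degree $e$. The equation $Y=g(\X)$ defines a hyperplane section of $\iota(\Xcal)$, isomorphic to the subscheme $F(g(\X),\X)=0$ of $\PP^{n-1}$. By Bertini's theorem it is a nonsingular hypersurface for general $g$, and hence for some $g\in\Z[\X]$. Replacing $F(Y,\X)$ by $F(Y+g(\X),\X)$ preserves $N(F,B)$ and the hypotheses, and makes $f_D$ nonsingular.

Now suppose that the gradient of $F(X_0^e,\X)$ vanishes at $(x_0,\x)\neq\mathbf0$. If $x_0=0$ then $\nabla f_D(\x)=\mathbf0$. If $x_0\neq0$ then $\nabla F(x_0^e,\x)=\mathbf0$. Both are impossible.
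\end{proof}

\section{Preliminaries on the sieve weights}

In this section $F$ is as in Theorem \ref{thm_sieve}, and $f$ denotes the leading form of $f_D$.

\subsection{Properties of the weights}

\begin{lemma}\label{lemma_weights}
Let $p\equiv1\pmod D$ be prime. Then $\psi_p$ is periodic modulo $p$ and $|\psi_p|\leq2D^2$. Moreover:
\begin{enumerate}[(i)]
\item if $F(Y,\x)$ has a root modulo $p$, then $\psi_p(\x)\geq1/D$;
\item we have $\psi_p(\x)=\sum_Gc_Ge_p(G(\x))$ with $\sum_G|c_G|\leq2p^2$, where each $G\in\F_p[\X]$ has the form $af+(\text{terms of degree}<d)$ with $a\in\F_p^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\x$ and write $\nu(t)=\nu_p(\x,t)$. The first assertions hold because $0\leq\nu(t)\leq D$.

For (i), we have $\phi(\nu(0))\geq0$. Since $\phi(\nu)=(D-1)(\nu-1)-(\nu-1)^2$ and $\sum_t\nu(t)=p$, it follows that
\[
\psi_p(\x)\geq\frac1p\sum_t(\nu(t)-1)^2.
\]
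We bound this below by the power sum argument behind Hermite's criterion and Wan's bound for value sets \cite{Wan93}. Put $l=(p-1)/D<p-1$. Suppose that $\nu(t)\neq1$ for at most $l$ values of $t$, and choose a monic $A\in\F_p[T]$ of degree $l$ that vanishes at all of them. The polynomial $A(F(Y,\x))$ is monic of degree $p-1$, so in $\F_p$ we have
\[
0=\sum_t(\nu(t)-1)A(t)=\sum_yA(F(y,\x))-\sum_tA(t)=-1.
\]
This is absurd. Hence $\nu(t)\neq1$ for at least $l+1\geq p/D$ values of $t$, which proves (i).

For (ii), orthogonality of characters gives
\begin{align*}
\nu(0)-\frac1p\sum_t\nu(t)&=\frac1p\sum_y\sum_{a\neq0}e_p(aF(y,\x)),\\
\nu(0)^2-\frac1p\sum_t\nu(t)^2&=\frac1{p^2}\sum_{y,y'}\ \sum_{a+b\neq0}e_p(aF(y,\x)+bF(y',\x)).
\end{align*}
As polynomials in $\x$, the phases have degree $d$ parts $af$ and $(a+b)f$. Since $\phi(\nu)=-\nu^2+(D+1)\nu-D$, we obtain (ii) with $\sum|c_G|\leq p^2+(D+1)p\leq2p^2$.
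\end{proof}

\subsection{Proof of the sieve lemma}

Put $\Psi_j=P_j^{-1}\sum_{p\in\Pcal_j}\psi_p$ and
\[
M_j=\sum_{\x\in[-B,B]^n}\ \prod_{i=0}^j\Psi_i(\x)^2\qquad(-1\leq j\leq K).
\]
Then $M_{-1}\ll B^n$, and Lemma \ref{lemma_weights}(i) gives $N(F,B)\leq D^{2K+2}M_K$. In the expansion of $\Psi_j^2$, the terms with $p_j=p_j'$ add up to at most $4D^4/P_j$, and the factor $\prod_{i<j}\Psi_i^2$ that multiplies them is nonnegative. For the terms with $p_j\neq p_j'$ we expand this factor as well. We find that
\[
M_j\leq4D^4P_j^{-1}M_{j-1}+\Sigma_j\qquad(0\leq j\leq K),
\]
and Lemma \ref{lemma_sieve} follows by iteration.

\section{Estimates for exponential sums}

\subsection{Removing periodic factors}

The next proposition iterates the differencing of \cite{HB94}, as in \cite{Mar16}, and tracks the singular locus as in \cite{BHB09,BP17}. The same induction is used in \cite[Prop.~2.1]{DW26}. We need a version with arbitrary periodic factors, so we give the proof.

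\begin{prop}\label{prop_vdC}
Let $k\geq0$ and $d\geq k+2$, and let $p>d$ be a prime with $p\log p\leq B$. Let $G\in\F_p[\X]$ have degree at most $d$, let $G_d$ be its part of degree $d$, and let $s$ be the dimension of $\{\nabla G_d=\mathbf0\}\subset\A^n_{\overline{\F}_p}$. For $1\leq i\leq k$, let $a_i:\Z^n\to\C$ satisfy $|a_i|\leq1$ and be periodic modulo a positive integer $q_i$ coprime to $p$. Suppose that $R\geq1$ satisfies
\begin{equation}\label{R_cond}
R^{2^{k+1}}\leq p\qquad\text{and}\qquad q_iR^{2^i}\leq B\quad(1\leq i\leq k).
\end{equation}
Then for every product of intervals $\Bcal\subset[-B,B]^n$,
\[
S:=\sum_{\x\in\Bcal}a_1(\x)\cdots a_k(\x)e_p(G(\x))\ll_{n,d}B^nR^{-(n-s)}.
\]
\end{prop}

\begin{proof}
We use induction on $k$. Suppose first that $k=0$. Since $2\leq d<p$, Deligne's bound in the form given by Katz \cite[Thm.~4]{Kat99} states that
\[
\sum_{\x\in\F_p^n}e_p(G(\x)+\mathbf u\cdot\x)\ll_{n,d}p^{(n+s)/2}
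\]
for all $\mathbf u\in\F_p^n$. (This is trivial if $G_d=0$, since then $s=n$.) Completing the sum gives
\[
S\ll p^{-n}(B+p\log p)^np^{(n+s)/2}\ll B^np^{-(n-s)/2}\leq B^nR^{-(n-s)}.
\]

Now let $k\geq1$. Put $U=\lfloor R^2\rfloor$ and $b(\x)=\mathbf1_\Bcal(\x)a_2(\x)\cdots a_k(\x)e_p(G(\x))$. By the periodicity of $a_1$,
\[
U^nS=\sum_\x a_1(\x)\sum_{\h\in[1,U]^n}b(\x+q_1\h).
\]
Only $\x$ with $|\x|\leq2B$ contribute, so Cauchy's inequality yields
\[
|S|^2\ll B^nU^{-n}\sum_{|\h|<U}\Big|\sum_\x b(\x+q_1\h)\overline{b(\x)}\Big|.
\]
The inner sum has the same shape as $S$, with $k-1$ periodic factors. Its phase has degree at most $d-1$, with part of degree $d-1$ equal to $q_1\h\cdot\nabla G_d$. Let $s(\h)$ be the dimension of the set where the gradient of this form vanishes. The induction hypothesis, with $R^2$ in place of $R$, bounds the inner sum by $O(B^nU^{-(n-s(\h))})$.

Consider the cone in $\A^{2n}$ of pairs $(\x,\h)$ with $\nabla^2G_d(\x)\h=\mathbf0$. By Euler's identity it meets the diagonal in a set of dimension $s$, so it has dimension at most $n+s$. Its fibre over $\h$ has dimension $s(\h)$. Hence the closed set $\{\h:s(\h)\geq s+j\}$ has dimension at most $n-j$. By elimination theory it has degree $O_{n,d}(1)$; see also \cite[Lemma~1]{BHB09}. Since $U\leq p$, the trivial bound shows that it contains the reductions of $O(U^{n-j})$ vectors with $|\h|<U$. Therefore
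\[
|S|^2\ll B^{2n}U^{-n}\sum_{j=0}^{n-s}U^{n-j}U^{-(n-s-j)}\ll B^{2n}R^{-2(n-s)}.\qedhere
\]
\end{proof}

\subsection{Choice of the sieving sets, and proof of Theorem \ref{thm_sieve}}

In this subsection, constants depend only on $n,d,D$. We may assume that $B\geq C(\log(\|F\|+2))^3$ for a large constant $C$, because otherwise the theorem follows from $N(F,B)\ll B^n$. Put $\gamma=4^{-K-1}$, $R=B^\gamma$, and
\[
Q_0=B^{5/12},\qquad Q_j=BR^{-2^{2j+1}}\quad(1\leq j<K),\qquad Q_K=BR^{-2^{2K}}=B^{3/4}.
\]
These are distinct powers of $B$ with exponents less than $1$, and $Q_j\geq B^{3/4}$ for $j\geq1$. Since $\sum_{j=1}^{K-1}2^{2j+1}\gamma=\frac16-\frac83\gamma$, we have $Q_0\cdots Q_K=B^{K+8\gamma/3}$.

Let $\Pcal_j$ be the set of primes $p\equiv1\pmod D$ in $(Q_j/2,Q_j]$ that do not divide the resultant of the partial derivatives of $f$. This resultant is a nonzero integer with $O(\log(\|F\|+2))$ prime factors. For large $C$ the sets $\Pcal_j$ are disjoint, their elements satisfy $p>d$ and $p\log p\leq B$, and $P_j\gg Q_j/\log B$. In particular,
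\begin{equation}\label{P_product}
P_0\cdots P_K\gg B^K.
\end{equation}

To bound $\Sigma_j$, we expand $\psi_{p_j}$ by Lemma \ref{lemma_weights}(ii). We then apply Proposition \ref{prop_vdC} with $p=p_j$ and $s=0$, treating the other weights as bounded periodic factors. For $j=0$ we take $k=1$ and $q_1=p_0'$. Then \eqref{R_cond} holds because $R\leq B^{1/16}$. For $j\geq1$ we take $k=2j\leq d-2$ and
\[
q_1=p_0p_0',\qquad q_{2i}=p_i'\quad(1\leq i\leq j),\qquad q_{2i+1}=p_i\quad(1\leq i<j).
\]
These moduli are coprime to $p_j$. We have $R^{2^{k+1}}\leq B^{1/2}\leq p_j$ and $q_1R^2\leq B^{5/6+1/8}\leq B$. The other conditions in \eqref{R_cond} hold by the definition of the $Q_i$.

In every case we conclude that $\Sigma_j\ll Q_j^2B^{n-n\gamma}\leq B^{n-K}$, since $n\gamma\geq K+2$. Together with \eqref{P_product} and Lemma \ref{lemma_sieve}, this proves Theorem \ref{thm_sieve}.

\subsection{Forms of small degree}\label{sec_Birch}

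When $De\leq2K+1$ we use the following consequence of Birch's method. We recall the argument to show that it is uniform in the lower order terms and loses no logarithm.

\begin{lemma}\label{lemma_Birch}
Let $f\in\Z[\X]$ be a nonsingular form of degree $d\geq2$ in $n>(d-1)2^d$ variables. Uniformly for $g\in\Z[\X]$ of degree less than $d$, the polynomial $f+g$ has $O_f(B^{n-d})$ integer zeros with $|\x|\leq B$.
\end{lemma}

\begin{proof}
Fix a smooth function $w\geq\mathbf1_{[-1,1]^n}$ supported in $[-2,2]^n$, and put
\[
S(\alpha)=\sum_\x w(\x/B)\exp(2\pi i\alpha(f+g)(\x)).
\]
It suffices to bound $\int_0^1|S(\alpha)|\,d\alpha$. Let $\Gamma_i=\partial_i\partial_{\h_1}\cdots\partial_{\h_{d-1}}f$, an integral multilinear form in $\h_1,\ldots,\h_{d-1}$. After $d-1$ Weyl differences, $g$ contributes only a constant to the phase. Poisson summation in $\x$ then gives
\[
|B^{-n}S(\alpha)|^{2^{d-1}}\ll B^{-n(d-1)}\sum_{|\h_1|,\ldots,|\h_{d-1}|\leq4B}\ \prod_{i=1}^n(1+B\|\alpha\Gamma_i\|)^{-2}.
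\]
For $1\leq R\leq B$, let $M(R)$ count the tuples with all $|\h_j|<R$ and all $\|\alpha\Gamma_i\|<R^{d-1}B^{-d}$. By the box principle, applied to each $\h_j$ in turn, the last sum is $O(M(B))$. Davenport's shrinking lemma gives $M(B)\ll(B/R)^{n(d-1)}M(R)$; see \cite[\S2]{Bir62}.

The cone $\Gamma_1=\cdots=\Gamma_n=0$ meets the diagonal only at the origin, so it has dimension at most $n(d-2)$. If every tuple counted by $M(R)$ lies on this cone, we obtain $S(\alpha)\ll B^nR^{-n/2^{d-1}}$. Otherwise $\|q\alpha\|<R^{d-1}B^{-d}$ for some $1\leq q\ll R^{d-1}$, and such $\alpha$ form a set of measure $O(R^{2d-2}B^{-d})$. Letting $R$ run over powers of $2$, we find that
\[
\int_0^1|S(\alpha)|\,d\alpha\ll B^{n-d}\sum_RR^{2d-2-n/2^{d-1}}+B^{n-n/2^{d-1}}\ll B^{n-d}.\qedhere
\]
\end{proof}

\section{Estimating the number of points on a subvariety}

We now turn to Theorem \ref{thm_degree}. For squarefree $q$, a \emph{class modulo $q$} is an element $\xi$ of $\prod_{p\mid q}\PP^M(\F_p)$. Each $x\in\PP^M(\Q)$ reduces to a class, written $x\bmod q$.

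\subsection{A single residue class}

The following is a form of the $p$-adic determinant method of Heath-Brown \cite{HB02} and Salberger \cite{Sal07}.

\begin{lemma}\label{lemma_det}
Let $V\subset\PP^M$ be a variety over $\Q$ of dimension $k$ and degree $\Delta$, with $1\leq k<M$. Let $T\geq2$ and $\ep>0$. There is a closed set $V^\flat\subsetneq V$ of degree $O(1)$, and for each $x\in V(\Q)\setminus V^\flat$ with $H(x)\leq T$ there is a nonzero integer $J(x)$ with $\log|J(x)|\ll\log T$, such that the following holds. If $q$ is squarefree,
\[
q\geq T^{\frac{k+1}{k\Delta^{1/k}}+\ep},
\]
and $\xi$ is a class modulo $q$, then those $x$ that reduce to $\xi$ and have $\gcd(J(x),q)=1$ lie on a hypersurface of degree $O(1)$ not containing $V$. The implied constants depend only on $M,\Delta,\ep$.
\end{lemma}

\begin{proof}
Let $I$ be the space of rational forms of degree $\Delta$ that vanish on $V$. Let $I'\supset I$ be the space of those that vanish at all $x\in V(\Q)$ with $H(x)\leq T$. If there is some $g\in I'\setminus I$, we take $V^\flat=V\cap\{g=0\}$, and no points remain.

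Otherwise, Cramer's rule gives a basis of $I$ consisting of integral forms with coefficients of size $T^{O(1)}$. The differentials of the forms in $I$ have rank $M-k$ at a general point of $V$. Indeed this is already true for the equations of the cones over $V$ with general linear vertices of dimension $M-k-2$; see \cite{Mum70}. So we can choose $M-k$ basis elements, and a maximal minor $J$ of their Jacobian matrix, such that $J$ does not vanish identically on $V$. Put $V^\flat=V\cap\{J=0\}$, and let $J(x)$ be the value of $J$ at a primitive integer vector representing $x$.

Let $l>\Delta$, and choose a maximal set of monomials of degree $l$ that are linearly independent on $V$. Let $s\leq(l+1)^M$ be their number. Projecting $V$ birationally onto a hypersurface of degree $\Delta$, we see that
\[
s\geq\binom{l+k+1}{k+1}-\binom{l-\Delta+k+1}{k+1}\geq\frac{\Delta(l-\Delta)^k}{k!}.
\]
Evaluate these monomials at primitive representatives of any $s$ of the points in question. The determinant $\mathcal D$ of the resulting matrix satisfies $|\mathcal D|\leq s^sT^{ls}$.

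Let $p\mid q$, and pass to a standard affine chart containing the common reduction of the points modulo $p$. By Euler's identity, our $M-k$ equations still have Jacobian rank $M-k$ modulo $p$ there. By Hensel's lemma, the coordinates of the points are given by fixed power series over $\Z_p$ in $k$ parameters lying in $p\Z_p$. Expanding the determinant shows that $p^A\mid\mathcal D$, where $A$ is the least possible sum of the degrees of $s$ distinct monomials in $k$ variables. Thus
\[
A=\frac k{k+1}(k!\,s)^{1/k}s+O(s)\geq\Big(\frac k{k+1}\Delta^{1/k}l-O(1)\Big)s.
\]
If $l$ is large in terms of $M,\Delta,\ep$, then $q^A>s^sT^{ls}$, and so $\mathcal D=0$. Hence some nonzero linear combination of the monomials vanishes at all the points in question.
\end{proof}

\subsection{Descent to subvarieties of low degree}

Given $\tau>0$, call a variety $V\subset\PP^M$ of dimension $k$ \emph{$\tau$-small} if $k=0$ or
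\[
\deg V<\Big(\frac{k+1}{k\tau}\Big)^k.
\]
If $V$ is not $\tau$-small, then Lemma \ref{lemma_det} applies to every squarefree $q\geq T^{\tau+\ep}$.

\begin{prop}\label{prop_cover}
Let $Z\subsetneq\PP^M$ be a variety over $\Q$, let $\tau,\ep>0$, and let $T$ be sufficiently large. There is a set $\Qcal$ of $O(1)$ squarefree integers $q\ll T^{\tau+\ep}$, each with $O(1)$ prime factors, with the following property. To each $q\in\Qcal$ and each class $\xi$ modulo $q$ one can attach a set $\Vcal(q,\xi)$ of $O(1)$ $\tau$-small subvarieties of $Z$, so that every $x\in Z(\Q)$ with $H(x)\leq T$ lies on a member of $\Vcal(q,x\bmod q)$ for some $q\in\Qcal$. The implied constants depend only on $Z,\tau,\ep$.
\end{prop}

\begin{proof}
We first note that the rational points of a closed set $W$ of degree $O(1)$ are covered by $O(1)$ subvarieties of $W$ that are defined over $\Q$ and have degree $O(1)$. To see this, replace each component not defined over $\Q$ by its intersection with a distinct conjugate, apply B\'ezout's theorem, and repeat. We call these subvarieties the \emph{pieces} of $W$.

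Let $z=\dim Z$. Choose a positive integer $m$ with $(\tau+\ep/2)(1+z/m)\leq\tau+\ep$, and put $Q=T^{(\tau+\ep/2)/m}$. Let $\Pcal$ be the set of primes in $[Q,2Q]$. For $\mathcal S\subset\Pcal$, let $\Qcal_j(\mathcal S)$ be the set of products of $m+j$ distinct primes from $\mathcal S$. For $0\leq j\leq z$ these products satisfy $T^{\tau+\ep/2}\leq q\ll T^{\tau+\ep}$. We prove the following by induction on $j$, for $0\leq j\leq z$.

\smallskip
\noindent$(\ast_j)$ \emph{There are an integer $r_j=O(1)$ and sets $\Vcal_j(q,\xi)$, for $q\in\Qcal_j(\Pcal)$ and $\xi$ modulo $q$, with two properties. First, each set consists of $O(1)$ subvarieties of $Z$ defined over $\Q$ and of degree $O(1)$, each of which is $\tau$-small or has dimension at most $z-j$. Second, for every $x\in Z(\Q)$ with $H(x)\leq T$ and every $\mathcal S\subset\Pcal$ with $|\mathcal S|\geq r_j$, there is $q\in\Qcal_j(\mathcal S)$ such that $x$ lies on a member of $\Vcal_j(q,x\bmod q)$.}
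\smallskip

The proposition follows from $(\ast_z)$ on taking $\Qcal=\Qcal_z(\mathcal S)$ for one set $\mathcal S$ of size $r_z$. For $(\ast_0)$ we take $\Vcal_0(q,\xi)=\{Z\}$ and $r_0=m$.

Assume $(\ast_j)$ with $j<z$. Call a member of a set $\Vcal_j(q',\xi')$ \emph{active} if it has dimension $z-j$ and is not $\tau$-small. For each active $V$, fix $V^\flat$ and $J=J_V$ as in Lemma \ref{lemma_det}, applied with $\ep/2$. There is a constant $r=O(1)$ such that each $J_V(x)$ has at most $r$ prime factors in $\Pcal$.

Given $q\in\Qcal_{j+1}(\Pcal)$ and $\xi$ modulo $q$, let $\Wcal$ be the union of the sets $\Vcal_j(q/p,\xi\bmod q/p)$ over the primes $p\mid q$. We let $\Vcal_{j+1}(q,\xi)$ consist of the inactive members of $\Wcal$, together with the pieces of the following closed sets:
\begin{enumerate}[(a)]
\item $V\cap V'$, for distinct active $V,V'\in\Wcal$;
\item $V^\flat$, for active $V\in\Wcal$;
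\item the intersection of $V$ with the hypersurface that Lemma \ref{lemma_det} attaches to $(V,q,\xi)$, for active $V\in\Wcal$.
\end{enumerate}
These closed sets have degree $O(1)$ and dimension less than $z-j$, so the first property holds.

For the second property, put $r'=\max\{r_j,m+j+1+r\}$. By Ramsey's theorem there is an $r_{j+1}=O(1)$ such that any two-colouring of the $(m+j)$-element subsets of a set of size $r_{j+1}$ has a monochromatic subset of size $r'$. Let $x$ and $\mathcal S$ be given, with $|\mathcal S|\geq r_{j+1}$. Colour $q'\in\Qcal_j(\mathcal S)$ according to whether $x$ lies on a member of $\Vcal_j(q',x\bmod q')$, and let $\mathcal S'$ be a monochromatic subset of size $r'$. By $(\ast_j)$ applied to $\mathcal S'$, such a member exists for at least one $q'\in\Qcal_j(\mathcal S')$, and hence for all of them. Choose one for each $q'$, and call it $V_{q'}$. There are three cases.

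If some $V_{q'}$ is inactive, we take any multiple $q\in\Qcal_{j+1}(\mathcal S')$ of $q'$.

Suppose next that the $V_{q'}$ are all active but not all equal. Any two elements of $\Qcal_j(\mathcal S')$ are linked by a chain in which one prime is exchanged at each step. So $V_{q'}\neq V_{q''}$ for some $q',q''$ whose least common multiple $q$ lies in $\Qcal_{j+1}(\mathcal S')$. For this $q$, the point $x$ lies in a set of type (a).

Finally, suppose that all the $V_{q'}$ equal one active variety $V$. Then $V\in\Wcal$ for every $q\in\Qcal_{j+1}(\mathcal S')$, with $\xi=x\bmod q$. If $x\in V^\flat$, then any such $q$ will do, by (b). If not, we can choose $q$ coprime to $J_V(x)$ because $r'\geq m+j+1+r$, and then $x$ lies in a set of type (c). This proves $(\ast_{j+1})$.
\end{proof}

\subsection{Subvarieties of the cover}

We return to a nonsingular $F$ as in \eqref{F_dfn}, normalized by Lemma \ref{lemma_shift}. For a subvariety $V\subset\Xcal$ of dimension $k$, put
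\[
\delta(V)=e^{-k}\deg\iota(V)=\deg(V\to\pi(V))\cdot\deg\pi(V).
\]
Recall that $D_*=D-(n-2)/e$. We prove the following in \S\ref{sec_sweep}.

\begin{prop}\label{prop_sweep}
Let $Z\subset\Xcal$ be a variety of dimension $z$. The union of the subvarieties $V\subset Z$ with $\dim V\geq n-z$ and $\delta(V)<D_*$ is not Zariski dense in $Z$.
\end{prop}

Every point of $\Xcal(\Q)$ can be written as $[y:\x]$ with $\x\in\Z^n$ primitive. Since $F$ is monic, $y$ is then an integer and $y\ll_F|\x|^e$. For a subset $W\subset\Xcal$, let $N_W(B)$ be the number of rational points of $W$ with $|\x|\leq B$.

\begin{prop}\label{prop_count}
Suppose that $D_*\geq3$. Let $Z\subset\Xcal$ be a variety over $\Q$ of dimension $z\geq n/2$ and codimension $c=n-1-z$. Put
\[
\theta=\Big(1+\frac1z\Big)D_*^{-1/z},\qquad
\beta(z)=\begin{cases}z\theta&\text{if }c=0,\\ c+1+(z-c)\theta&\text{if }c\geq1.\end{cases}
\]
There is a closed set $Z'\subsetneq Z$ such that $N_{Z\setminus Z'}(B)\ll_{F,Z,\ep}B^{\beta(z)+\ep}$ for every $\ep>0$.
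\end{prop}

\begin{proof}
Since $\theta^z<3/D_*$, we have $\theta<1$. We may assume that $\theta+\ep<1$ and that $B$ is large. Let $Z'$ be the closure of the union in Proposition \ref{prop_sweep}.

The points we count have $H(\iota(x))\leq T$ for some $T\asymp B^e$. Apply Proposition \ref{prop_cover} to $\iota(Z)$, with $\tau=\theta/e$ and with $\ep/e$ in place of $\ep$. The moduli satisfy $q\ll B^{\theta+\ep}$, and in particular $q\leq B$. If $V\subset Z$ has dimension $k\geq1$ and $\iota(V)$ is $\tau$-small, then
\[
\delta(V)<(1+1/k)^k\theta^{-k}\leq(1+1/z)^z\theta^{-z}=D_*.
\]
So such a $V$ either lies in $Z'$ or has dimension at most $c$.

Fix $q\in\Qcal$. The rational points of $\iota(Z)$ occupy $O(p^z)$ classes modulo each prime $p$, and hence $O(q^z)$ classes $\xi$ modulo $q$. If $c=0$, then each class contributes $O(1)$ points outside $Z'$, for a total of $O(q^z)$.

Suppose that $c\geq1$. The class $\xi$ determines $\x$ modulo $q$ up to a scalar, so it confines $\x$ to at most $q$ cosets of $q\Z^n$. For each relevant $V$, the affine cone over $\pi(V)$ has dimension at most $c+1$ and degree $O(1)$. By the trivial bound, it contains $O((B/q)^{c+1})$ vectors with $|\x|\leq B$ in each coset. The total is therefore
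\[
\ll q^z\cdot q\,(B/q)^{c+1}=B^{c+1}q^{z-c}.
\]
Since $z>c$ and $|\Qcal|=O(1)$, the proposition follows on redefining $\ep$.
\end{proof}

\section{Proof of Proposition \ref{prop_sweep}}\label{sec_sweep}

We first treat ordinary hypersurfaces. For $n=3$, the next result recovers the finiteness of the set of curves of degree at most $d-2$, proved by Colliot-Th\'el\`ene in the appendix to \cite{HB02}. Related results for linear subspaces are due to Starr \cite[Appendix]{BHB06}, Beheshti and Riedl \cite{BR21}, and Yu \cite{Yu26}.

\begin{prop}\label{prop_hyp}
Let $\Phi$ be a nonsingular form of degree $d\geq2$ in $n+1$ variables over $\C$, and let $Z\subset V(\Phi)\subset\PP^n$ be a variety of dimension $z$. Suppose that the subvarieties of $Z$ of dimension at least $n-z$ and degree at most $\Delta$ have Zariski dense union. Then $d\leq\Delta+2z-n$.
\end{prop}

\begin{proof}
Put $\rho=n-z\geq1$. By taking linear sections, we may assume that the subvarieties have dimension exactly $\rho$. They are parametrized by finitely many Chow varieties, so the members of one irreducible family have dense union in $Z$. Let $\Delta'\leq\Delta$ be their degree. We cut the base of this family by general hyperplanes until the total space has dimension $z$. We then resolve singularities and shrink the base.

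This gives a smooth projective morphism $\Wcal\to S$ of smooth irreducible quasi-projective schemes, with $\dim\Wcal=z$, and a dominant morphism $u:\Wcal\to Z$. The map $u$ sends each fibre birationally onto a variety of dimension $\rho$ and degree $\Delta'$. Fix a point $w_0$ at which $du$ is injective, and let $W$ be the fibre through $w_0$. Let $L$ be the pullback to $W$ of the hyperplane class, so that $L^\rho=\Delta'$.

Choose general vectors $\vv_1,\ldots,\vv_\rho\in\C^{n+1}$. They span a linear space $\Lambda\cong\PP^{\rho-1}$ disjoint from $Z$. Let $\lambda:Z\to\PP^z$ be the projection from $\Lambda$. As $\Lambda$ is general, $\lambda\circ u$ is unramified at $w_0$. Its ramification divisor therefore restricts to an effective divisor $E$ on $W$. Since $W$ has trivial normal bundle in $\Wcal$,
\begin{equation}\label{E_class}
E\sim K_W+(z+1)L.
\end{equation}
We estimate $E\cdot L^{\rho-1}$ from both sides.

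Since $\Phi$ is nonsingular, the polars $\vv\cdot\nabla\Phi$ give a linear system on $W$ of class $(d-1)L$ without base points. By Bertini's theorem, the $\rho$ polars $\vv_i\cdot\nabla\Phi$ have exactly $(d-1)^\rho\Delta'$ distinct common zeros on $W$. Let $w$ be one of them. The tangent hyperplane to $V(\Phi)$ at $u(w)$ contains $\Lambda$, so it projects to a hyperplane in $\PP^z$. It also contains the image of $du$ at $w$. Hence $d(\lambda\circ u)$ is not surjective at $w$, that is, $w\in E$.

The linear system spanned by these $\rho$ polars has finitely many base points. So $\rho-1$ general members of it meet $E$ in a finite set, and this set contains all the base points. It follows that
\begin{equation}\label{E_lower}
(d-1)^\rho\Delta'\leq(d-1)^{\rho-1}E\cdot L^{\rho-1}.
\end{equation}

On the other hand, $\rho-1$ general hyperplanes cut out a smooth irreducible curve on $W$, which is birational to a projective curve of degree $\Delta'$. Its genus $g$ satisfies $2g-2\leq\Delta'(\Delta'-3)$. By adjunction, $2g-2=(K_W+(\rho-1)L)\cdot L^{\rho-1}$. With \eqref{E_class} this gives
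\[
E\cdot L^{\rho-1}=2g-2+(z-\rho+2)\Delta'\leq\Delta'(\Delta'+z-\rho-1).
\]
Comparing with \eqref{E_lower}, we obtain $d\leq\Delta'+z-\rho\leq\Delta+2z-n$.
\end{proof}

We now deduce Proposition \ref{prop_sweep}. By Lemma \ref{lemma_shift}, $\Phi=F(X_0^e,\X)$ is a nonsingular form of degree $De$. The morphism
\[
\sigma:V(\Phi)\to\Xcal,\qquad[x_0:\x]\mapsto[x_0^e:\x],
\]
is finite and surjective, its fibres have at most $e$ points, and $(\iota\circ\sigma)^*\mathcal O(1)=\mathcal O(e)$. Hence each subvariety $V\subset\Xcal$ is the image of a subvariety $\widetilde V\subset V(\Phi)$ of the same dimension, with $\deg\widetilde V\leq e\,\delta(V)$.

Suppose that the varieties $V$ in Proposition \ref{prop_sweep} have dense union in $Z$. The closure of the union of the corresponding $\widetilde V$ then has a component $\widetilde Z$ that maps onto $Z$. This component has dimension $z$, and the $\widetilde V$ contained in it have dense union in it. Each of them has degree less than $eD_*=De-n+2$. Proposition \ref{prop_hyp} with $\Delta=De-n+1$ now gives $De\leq De+2z-2n+1$. This is impossible because $z\leq n-1$, and Proposition \ref{prop_sweep} is proved.

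\section{Concluding arguments}

\subsection{The exponents $\beta(z)$}

\begin{lemma}\label{lemma_beta}
Let $K$ be an integer with $1\leq K\leq n/2$ and $D_*\geq4^{K+1}$. Then $\beta(z)<n-K$ for every integer $z$ with $n/2<z\leq n-1$.
\end{lemma}

\begin{proof}
By convexity, $4^{-t}\leq1-t$ for $0\leq t\leq1/2$. If $c=0$, this gives
\[
\beta(z)=nD_*^{-1/(n-1)}<n4^{-K/n}\leq n-K.
\]

Suppose that $c\geq1$, and put $b=z-c\geq2$. Then $n=2c+b+1$ and $n-\beta(z)=c+b(1-\theta)$. Since $\theta<1$, we may assume that $j=K-c$ is positive. We have $2j\leq b+1$, and we must show that $\theta<1-j/b$.

If $2j\leq b$, then $(1-j/b)^{-b}\leq4^j$. If $2j=b+1$, then $b\geq3$ and
\[
(1-j/b)^{-b}=2^b\Big(1+\frac1{b-1}\Big)^b\leq\frac{27}8\,2^b=\frac{27}{16}\,4^j.
\]
In both cases $1-j/b\geq1/3$. As $z=b+c$ and $c\geq1$, it follows that
\[
(1-j/b)^{-z}\leq\frac{27}{16}\,3^c4^j\leq\frac{81}{64}\,4^K<\frac{4^{K+1}}3\leq\frac{D_*}3<\theta^{-z},
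\]
which is the required inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm_degree}}

Let $K$ be as in part (i). We apply Proposition \ref{prop_count} to $Z=\Xcal$, then to each piece of $Z'$ of dimension greater than $n/2$, and so on. The dimension drops at each stage and the sets $Z'$ do not depend on $B$, so the process is finite. By Lemma \ref{lemma_beta} we obtain a number $\eta\in(0,1/2)$ and varieties $Z_1,\ldots,Z_l\subset\Xcal$ over $\Q$, of dimension at most $n/2$, such that
\begin{equation}\label{strata}
N_{\Xcal\setminus(Z_1\cup\cdots\cup Z_l)}(B)\ll_FB^{n-K-\eta}.
\end{equation}

Let $Z$ be one of the $Z_i$, and let $z=\dim Z$. Composing $\pi$ with a general linear projection over $\Q$ gives a finite surjective morphism $\varphi:Z\to\PP^z$ of degree $\delta(Z)$. Its fibres have bounded size, and $H(\varphi([y:\x]))\ll|\x|$. If $z<n-K$, then trivially $N_Z(B)\ll B^{z+1}\leq B^{n-K}$. The only other possibility is $z=K=n/2$. In that case Proposition \ref{prop_sweep}, with $V=Z$, shows that $\delta(Z)\geq D_*\geq5$. Then \eqref{BCSSV} gives $N_Z(B)\ll B^z=B^{n-K}$.

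Thus $N_\Xcal(B)\ll_FB^{n-K}$. Each nonzero vector counted by $N(F,B)$ is a multiple of a primitive vector that lies below a rational point of $\Xcal$. Since $n-K\geq2$, we obtain
\[
N(F,B)\leq1+2\sum_{1\leq t\leq B}N_\Xcal(B/t)\ll_FB^{n-K},
\]
which proves (i).

For (ii), take $K=(n-1)/2$, so that $n-K=K+1$ and every $Z_i$ has dimension at most $K$. Those of dimension less than $K$ have $O(B^K)$ points. Those of dimension $K$ with $\delta(Z_i)\geq2$ have $O(B^{K+1/2}\log B)$ points, by \eqref{CohenSerre}. Summing over multiples as above, we see that these points and the points in \eqref{strata} account for $O(B^{K+1-\eta})$ of the vectors counted by $N(F,B)$.

Each remaining $Z_i$ has dimension $K$ and $\delta(Z_i)=1$. Then $\pi$ maps it finitely and birationally, and hence isomorphically, onto a linear space. So $Z_i$ is the graph $y=g(\x)$ of a rational form of degree $e$ on a subspace $\Lambda_i\subset\Q^n$ of dimension $K+1$. Since $F$ is monic, every integer vector of $\Lambda_i$ in the box is counted by $N(F,B)$. There are $c_iB^{K+1}+O(B^K)$ such vectors, with $c_i>0$, and two distinct subspaces share $O(B^K)$ of them.

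This proves the asymptotic formula, with $c_F$ the sum of the $c_i$ over the distinct $\Lambda_i$. If $c_F>0$, then some $\Lambda_i$ is a subspace of the stated kind. Conversely, any such subspace gives $N(F,B)\gg B^{K+1}$, and so $c_F>0$. This completes the proof of Theorem \ref{thm_degree}.

\begin{remark}
The exponents $\beta(z)$ are also useful for smaller $D$. If $n\geq4$ and $D_*\geq3$, then $\beta(z)<n-1$ for all $z\geq n/2$, while subvarieties of smaller dimension have $O(B^{n-2})$ points. The same argument then gives $N(F,B)\ll_FB^{n-1-\eta}$ for some $\eta>0$. If $n=4$ and $D_*>8$, then $\beta(3)<2$. So the optimal bound $N(F,B)\ll_FB^2$ holds for $n=4$, all $D\geq11$ and all $e$.
\end{remark}

\subsection{Proof of Theorem \ref{thm_main}}

If $n<(K+2)4^{K+1}$, then the hypothesis gives $D\geq(K+3)4^{K+1}>4^{K+1}+n$, and Theorem \ref{thm_degree}(i) applies.

Suppose instead that $n\geq(K+2)4^{K+1}$. By Lemma \ref{lemma_shift} we may assume that $f_D$ is a nonsingular form of degree $d=De$. If $d\geq2K+2$, we apply Theorem \ref{thm_sieve}. If $d\leq2K+1$, then $(d-1)2^d\leq K4^{K+1}<n$. Every root $y$ of $F(Y,\x)$ with $|\x|\leq B$ satisfies $y\ll_FB^e$. For each such integer $y$, Lemma \ref{lemma_Birch} applies to $F(y,\X)$, whose leading form is $f_D$. Therefore
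\[
N(F,B)\ll_FB^e\cdot B^{n-De}=B^{n-e(D-1)}\leq B^{n-K},
\]
and Theorem \ref{thm_main} is proved.

\end{document}
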